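\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\di}{\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\pr}{\partial_r}
\newcommand{\px}{\partial_x}
\newcommand{\ph}{\partial_\theta}
\newcommand{\pp}{\partial_\phi}
\newcommand{\ang}{\nabla_{\!\sigma}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\EFI}{E_{\mathrm{FI}}}
\newcommand{\EM}{\mathsf{T}}
\newcommand{\ch}{\mathfrak{q}}
\newcommand{\ed}{\mathfrak{e}}
\newcommand{\nd}{\mathfrak{n}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Ftot}{F_{\mathrm{total}}}
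\newcommand{\Fst}{F_{\mathrm{stat}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Step}[2]{\smallskip\noindent\textbf{Step #1: #2.}}

\title[A short proof for Maxwell on Kerr]{A short proof of the energy bound and asymptotics for the Maxwell field outside a slowly rotating Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson and Blue showed that a Maxwell field outside a slowly rotating Kerr black hole has uniformly bounded energy and tends, in a time-integrated sense, to a Coulomb field. We give a short, self-contained proof of their energy and Morawetz estimates. The Fackerell--Ipser equation is Fourier transformed in $t$ and $\phi$ only. It is then treated with one explicit multiplier, whose bulk term is positive at every radius on functions of spherical mean zero. The half derivative required by the complex potential follows from Heisenberg's inequality. We use neither the Carter operator nor the Teukolsky equations, and we quote no decay result for the wave equation.
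\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the uniform energy bound and the Morawetz estimate of Andersson and Blue \cite{AB} for the Maxwell field on a Kerr exterior with $|a|\ll M$. Put
\begin{gather*}
\Delta=r^2-2Mr+a^2,\qquad p=r-ia\cos\theta,\qquad \Sigma=|p|^2,\\
\varrho=\sqrt{r^2+a^2},\qquad V=\Delta/\varrho^4,\qquad \Omega=a/\varrho^2,\\
K=\pt+\Omega\pp,\qquad Z=a\sin\theta\,\pt+(\sin\theta)^{-1}\pp ,
\end{gather*}
and let $r_+$ be the larger root of $\Delta$. The exterior is $\mathcal M=\R_t\times(r_+,\infty)_r\times\Stwo$, and the Kerr metric $g$ is the metric of signature $(-,+,+,+)$ with orthonormal frame
\[
e_0=\frac{K}{\sqrt{\Sigma V}},\qquad e_1=\sqrt{\frac{\Delta}{\Sigma}}\,\pr,\qquad e_2=\frac{\ph}{\sqrt\Sigma},\qquad e_3=\frac{Z}{\sqrt\Sigma}.
\]
We write $\di\sigma$ and $\ang$ for the measure and gradient of the unit sphere, and we set $\di^4\mu=\di r\,\di\sigma\,\di t$.

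A Maxwell field is a real two-form with $\di F=\di{*F}=0$. Its electric and magnetic parts combine into
\[
\Phi_j=\mathbf E_j+i\mathbf B_j=F(e_j,e_0)+iF(e_k,e_l),
\]
where $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Up to numerical factors, $\Phi_1$ is the middle component $\phi_0$ of \cite{AB}, and $\Phi_\perp=(\Phi_2,\Phi_3)$ has the length of the pair of extreme components $\phi_{\pm1}$. The Coulomb field of charge $\ch\in\mathbb C$ has $\Phi_1=\ch/p^2$ and $\Phi_\perp=0$. Fackerell and Ipser \cite{FI} showed that, for every Maxwell field, $\Upsilon=p\Phi_1$ solves
\begin{equation}\label{eq:FI}
\Box_g\Upsilon+2Mp^{-3}\Upsilon=0 .
\end{equation}

Let $\Pi=\varrho^4-a^2\Delta\sin^2\theta$. The vector field $T_\perp=\pt+2aMr\Pi^{-1}\pp$ is normal to the level sets of $t$, and on these we use the energies
\begin{align*}
E[F]&=\int|\Phi|^2\,r^2\di r\,\di\sigma,\\
\EFI[F]&=\int\Big(\frac{\varrho^2}{\Delta}|T_\perp\Upsilon|^2+\frac{\Delta}{\varrho^2}|\pr\Upsilon|^2+\frac{|\ang\Upsilon|^2+|\Upsilon|^2}{r^2}\Big)r^2\di r\,\di\sigma,
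\end{align*}
and their sum $\En[F]=E[F]+\EFI[F]$. Regular solutions are those of \cite{AB}; see definition \ref{def:regular}.

\begin{theorem}[Energy bound and convergence to a Coulomb field]\label{thm:energy}
There are constants $\bar\epsilon,C>0$ with the following property. If $|a|\le\bar\epsilon M$ and $F$ is a regular Maxwell field of charge $\ch$, then
\[
\En[F](t)\le C\,\En[F](0)\qquad\text{for all }t\in\R,
\]
and, for every $\delta\in(0,1]$,
\begin{equation}\label{eq:decay}
\int_{\mathcal M}\frac{M}{r^2}\Big(\Big|\Phi_1-\frac{\ch}{p^2}\Big|^2+\Big(\frac{\Delta}{\varrho^2}\Big)^{\delta}|\Phi_\perp|^2\Big)r^2\,\di^4\mu\le\frac C\delta\,\En[F](0).
\end{equation}
\end{theorem}

This is theorem 1.1 of \cite{AB} in scale-invariant form, with two corrections to the printed statement. First, the space-time integral is printed there without a weight at the horizon, which is the case $\delta=0$. That inequality is false, already for $a=0$, as remark \ref{rem:sharp} shows. The argument of \cite{AB} gives $\delta=1$, and we obtain every $\delta>0$. Second, $\EFI$ is displayed with $\pt$ in the introduction of \cite{AB} but with $T_\perp$ in its section 5.2, where it is estimated. We follow section 5.2. With $\pt$, the integral diverges unless $a\pp\Upsilon$ vanishes on the bifurcation sphere.

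The Morawetz estimate is stated in terms of four bulk integrals over $0\le t\le T$ (over $T\le t\le0$ if $T<0$). Given $\eta\in(0,1]$, they are
\begin{align*}
B_\pm&=\int MV|\Phi_\perp|^2\,\Sigma\,\di^4\mu,\qquad\qquad B_0=\int\frac{M}{r^2}|\Upsilon|^2\,\di^4\mu,\\
B_{2,0}&=\int\Big(\frac{M\Delta^2}{\varrho^2r^2}|\pr\Upsilon|^2+\mathbf 1_{|r-3M|\ge\eta M}\frac{M^2|\pt\Upsilon|^2+|\ang\Upsilon|^2}{r}\Big)\di^4\mu,\\
B_1&=\sum_{\partial\in\{M\pt,\pp\}}\int_{r_+}^\infty\!\!\int_0^\pi\frac1r\,\Big|\int_0^T\!\!\int_0^{2\pi}\bar\Upsilon\,\partial\Upsilon\,\di\phi\,\di t\Big|\sin\theta\,\di\theta\,\di r .
\end{align*}
Each dominates, up to a constant, the integral of the same name in \cite{AB} with $r_1=\eta M$. The next result therefore contains theorem 1.3 of that paper.

\begin{theorem}[Morawetz estimate]\label{thm:morawetz}
For each $\eta\in(0,1]$ there are constants $\bar\epsilon,C>0$ with the following property. If $|a|\le\bar\epsilon M$ and $\Ftot$ is a regular Maxwell field, then for all $T\in\R$ its charge-free part satisfies
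\[
B_\pm+B_0+B_1+B_{2,0}\le C\,\En[\Ftot](0).
\]
\end{theorem}

There are four difficulties. We handle the first as in \cite{AB}, and the simplification lies in the other three.
\begin{enumerate}
\item \emph{The ergoregion.} We use a time-like vector field that is Killing outside $4M\le r\le5M$. The resulting error has a factor of $a$.
\item \emph{Trapping.} The multiplier of \cite{AB} requires the spectral decomposition of the Carter operator. However, the radius of an orbiting null geodesic depends only on the ratio of its angular momentum to its energy. Our multiplier is an explicit function of $r$ and of this ratio, chosen so that the leading terms are a perfect square.
\item \emph{Low frequencies.} In \cite{AB} the undifferentiated terms are controlled by a Hardy inequality proved with hypergeometric functions. For our multiplier, the Poincar\'e inequality on $\Stwo$ reduces the matter to the positivity of the cubic \eqref{eq:cubic}.
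\item \emph{The complex potential.} This produces the term $B_1$, which costs half a derivative at the orbiting null geodesics. In \cite{AB} it is controlled by a second Morawetz estimate, with fractional powers of the spectral parameters in the multiplier. We show that the first estimate already suffices, after one integration by parts.
\end{enumerate}

\subsection{Previous results}
The closest work is \cite{AB}, and we keep its overall plan. In particular, the following ideas come from there: subtracting the Coulomb field, using the charge to bound the spherical mean, the blended time-like vector field, recovering $\Phi_\perp$ from $\Phi_1$ with a radial vector field, and separating off a frequency-independent part of the multiplier to treat the cut-off in time.

For $a=0$, decay was derived from \eqref{eq:FI} by Blue \cite{Blue}; see also \cite{ST,Pas}. The radial vector field to which ours reduces when $a=0$ is a standard one, and was applied to the Maxwell field in \cite{ABB}. The treatment of the complex potential in \cite{AB} builds on \cite{BS,ABN}.

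Morawetz estimates for the wave equation with $|a|\ll M$ are due to \cite{TT,DR,ABwave}. Tataru and Tohaneanu \cite{TT} used the fact that the trapped radius depends only on the frequencies in $t$ and $\phi$, and this fact also lies behind the trapping operator of He and Klainerman \cite{HeK}. Holzegel and Kauffman \cite{HK} work with currents separated in these two variables alone. Lemma \ref{lem:heisenberg} is the usual proof of Heisenberg's inequality, and related integrations by parts at trapping occur in work on the Teukolsky equations, for example \cite{GKS}.

Later work on the Maxwell field in Kerr starts from the Teukolsky equations for the extreme components. Ma \cite{Ma} treated $|a|\ll M$ by transforming them into a coupled system and separating it with spin-weighted spheroidal harmonics. Shlapentokh-Rothman and Teixeira da Costa \cite{SRTdC} treated all $|a|<M$. The middle component is recovered from such estimates in \cite{Ma2,BT}. These papers use other energies and reach further than theorems \ref{thm:energy} and \ref{thm:morawetz}, with considerably more machinery. Apart from \eqref{eq:FI} and textbook facts, we rely on no earlier result.

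\subsection{Outline of the proof and the core estimates}
For a regular, charge-free field and $T>0$, write $\En_*=\En(0)+\En(T)$. We shall prove that, when $|a|/M$ is small,
\begin{align}
B_\pm&\le C(\En_*+B_0),\tag{I}\label{eq:I}\\
\En(T)&\le C\Big(\En(0)+\frac{|a|}{M}(B_\pm+B_0+B_1+B_{2,0})\Big),\tag{II}\label{eq:II}\\
B_0+B_1+B_{2,0}&\le C\Big(\En_*+\frac{a^2}{M^2}B_\pm\Big),\tag{III}\label{eq:III}
\end{align}
where $C$ depends only on $\eta$. All these quantities are finite by regularity.

The theorems follow quickly. For small $|a|/M$, estimates \eqref{eq:I} and \eqref{eq:III} bound the four bulk terms by a multiple of $\En_*$. Estimate \eqref{eq:II} then bounds $\En_*$ by a multiple of $\En(0)$. The isometry $(t,\phi)\mapsto(-t,-\phi)$ gives the same for $T<0$, and lemma \ref{lem:split} extends the result to charged fields. This proves theorem \ref{thm:morawetz} and, with $\eta=1$, the energy bound. Finally, \eqref{eq:decay} follows on letting $T\to\pm\infty$ in the bound for $B_0$ and in proposition \ref{prop:I}, which is the version of \eqref{eq:I} for general $\delta$.

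Section \ref{s:notation} fixes notation and section \ref{s:charge} deals with the charge. The three core estimates are proved in sections \ref{s:maxwell}, \ref{s:energy} and \ref{s:fourier} respectively.

\section{Notation and the geometry of the exterior}\label{s:notation}

\subsection{Notation}
All the statements above are scale invariant, so from now on $M=1$. The constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend at most on $\eta$, and $|a|$ is always sufficiently small. Let $y=1/r$, and define $x\in\R$ by $\di r=\varrho^2V\di x$, with $x=0$ at $r=3$. A prime denotes $\px$. Then
\begin{equation}\label{eq:y}
V=\frac{y^2(1-2y+a^2y^2)}{(1+a^2y^2)^2}\le y^2,\qquad \px=-(1+a^2y^2)V\partial_y,
\end{equation}
and hence
\begin{equation}\label{eq:f0}
\Omega'=-\frac{2ayV}{1+a^2y^2},\qquad V'=-2yVf_0,\qquad f_0:=\frac{1-3y+a^2y^2+a^2y^3}{(1+a^2y^2)^2}.
\end{equation}
Since $\px=\sqrt{\Sigma V}e_1$, the inverse metric is given by
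\begin{equation}\label{eq:G}
G:=\Sigma Vg^{-1}=-K\otimes K+\px\otimes\px+V(\ph\otimes\ph+Z\otimes Z).
\end{equation}

On each sphere of constant $(t,r)$ we write $\ip wv=\Re\int w\cdot\bar v\,\di\sigma$ and $\|w\|^2=\ip ww$. Note that $\|\pp w\|\le\|\ang w\|$, and so $\|\pt w\|\le\|Kw\|+\|\ang w\|$. The operator $D=(\ph,Z)$ commutes with $\pt$, $\pp$ and $\px$, and
\begin{equation}\label{eq:D}
\|Dw\|^2=\|\ang w\|^2+O(a)\big(\|\ang w\|^2+\|\pt w\|^2\big).
\end{equation}

\subsection{Time-like vectors}
Fix a smooth function $\zeta(r)$ equal to $1$ for $r\le4$ and to $0$ for $r\ge5$. Let
\[
N=-G(\di t,\cdot)=K-aV\sin\theta\,Z,\qquad X=\pt+\gamma\pp,\qquad\gamma=\Omega(r_+)\zeta .
\]
Because $\Omega=O(a)y^2$ and $\Delta$ has a simple root at $r_+$, we have $X=K+O(a)V\pp$. Also
\begin{equation}\label{eq:pp}
\pp=\varrho^2\Sigma^{-1}\sin\theta\,(Z-a\sin\theta\,K).
\end{equation}
Thus $N$ and $X$ both have the form $\sqrt{\Sigma V}(e_0+O(a))$, where the error is measured in the frame $e_0,\dots,e_3$.

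\subsection{Regularity conditions}\label{ss:regular}
\begin{definition}\label{def:regular}
A Maxwell field is \emph{regular and charge-free} if its charge \eqref{eq:charge} is zero, it is $C^2$ on the closure of $\mathcal M$ in the maximal analytic extension, and it vanishes for large $r$ at $t=0$. A \emph{regular} Maxwell field is the sum of such a field and a Coulomb field.
\end{definition}

Consider a regular, charge-free field on a bounded time interval. By finite speed of propagation, it vanishes for large $r$. Near the bifurcation sphere, use the Kruskal coordinates $U_\pm=e^{\kappa(x\pm t)}$, $\theta$, $\phi-\Omega(r_+)t$, where $\kappa$ is the surface gravity. In them, $\px$ and $X$ are $\kappa(U_+\partial_{U_+}\pm U_-\partial_{U_-})$, and $U_\pm\sim\sqrt\Delta$ for bounded $t$. The bivectors $e_1\wedge e_0$ and $e_2\wedge e_3$ are smooth at the axis and at the horizon, so $\Upsilon$ is $C^2$ there. Consequently $|\Phi|$, $\Upsilon$ and $\ang\Upsilon$ are bounded, while $K\Upsilon$ and $\Upsilon'$ are bounded by a multiple of $\sqrt\Delta$. These bounds depend on the solution and the interval. They serve only to show that integrals converge and that boundary terms vanish as $x\to\pm\infty$.

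\section{Charge}\label{s:charge}

\subsection{The Coulomb part}
Let $e^0,\dots,e^3$ be the dual frame and let $\mathcal F=\sum\Phi_j(e^j\wedge e^0-ie^k\wedge e^l)$, summed over cyclic $(j,k,l)$. Its real part is $F$ and its imaginary part is $\pm{*F}$, so the Maxwell equations say that $\di\mathcal F=0$. On a sphere of constant $(t,r)$, the dual frame pulls back to
\[
e^0=-a\sin^2\theta\sqrt{\Delta/\Sigma}\,\di\phi,\quad e^1=0,\quad e^2=\sqrt\Sigma\,\di\theta,\quad e^3=\varrho^2\Sigma^{-1/2}\sin\theta\,\di\phi .
\]
The charge, which does not depend on the sphere by Stokes's theorem, is therefore
\begin{equation}\label{eq:charge}
\ch:=\frac{i}{4\pi}\int\mathcal F=\frac1{4\pi}\int\big(\varrho^2\Phi_1-ia\sqrt\Delta\sin\theta\,\Phi_2\big)\di\sigma .
\end{equation}
For the Coulomb field,
\[
\mathcal F=-\ch\,\di\big(p^{-1}(\di t-a\sin^2\theta\,\di\phi)\big)-i\ch\sin\theta\,\di\theta\wedge\di\phi,
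\]
which confirms that it is a stationary solution of charge $\ch$.

\begin{lemma}[Removal of the charge]\label{lem:split}
Let $\Ftot=\Fst+F$ be regular, with Coulomb part $\Fst$ and charge-free part $F$. Then
\[
\En[\Fst]+\En[F](0)\lesssim\En[\Ftot](0),\qquad\En[\Ftot](t)\le2\En[\Fst]+2\En[F](t).
\]
\end{lemma}
\begin{proof}
Inserting $\Upsilon=\ch/p$ in the energies gives $\En[\Fst]\lesssim|\ch|^2$. Averaging \eqref{eq:charge} over $4\le r\le5$ gives $|\ch|^2\lesssim E[\Ftot](0)$. The rest is the triangle inequality for $\En^{1/2}$.
\end{proof}

\subsection{The spherical mean of the middle component}
In the rest of the paper $F$ is regular and charge-free, $T>0$, and
\[
\psi=\varrho\Upsilon .
\]

\begin{lemma}[Smallness of the mean]\label{lem:mean}
On every sphere,
\[
\Big|\int\psi\,\di\sigma\Big|^2\lesssim a^2\big(\|\psi\|^2+\Delta\|\Phi_\perp\|^2\big).
\]
\end{lemma}
\begin{proof}
Put $\ch=0$ in \eqref{eq:charge}, and note that $\varrho^2\Phi_1=(\varrho/p)\psi=(1+O(a))\psi$.
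\end{proof}

\section{Estimates for the Maxwell field}\label{s:maxwell}

\subsection{The stress-energy tensor}
The tensor $\EM_{\alpha\beta}=F_{\alpha\lambda}F_\beta{}^\lambda-\frac14g_{\alpha\beta}F_{\lambda\nu}F^{\lambda\nu}$ is symmetric, trace-free and divergence-free. Its frame components are $O(|\Phi|^2)$, and
\begin{equation}\label{eq:T}
\begin{gathered}
\EM_{00}=\tfrac12|\Phi|^2,\qquad \EM_{11}=\tfrac12\big(|\Phi_\perp|^2-|\Phi_1|^2\big),\\
\EM_{22}+\EM_{33}=|\Phi_1|^2,\qquad|\EM_{03}|\le|\Phi_1||\Phi_\perp| .
\end{gathered}
\end{equation}
Let $Y$ be a stationary vector field with frame components of size $O(\sqrt{\Sigma V})$, and put
\[
E_Y[F]=\int\EM(N,Y)\,V^{-1}\di r\,\di\sigma,\qquad\text{so that}\quad|E_Y[F]|\lesssim E[F].
\]
The flux density through a surface of constant $r$ is $\varrho^2\EM(\px,Y)$, which tends to zero at both ends. The divergence theorem therefore gives
\begin{equation}\label{eq:div}
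\frac{\di}{\di t}E_Y[F]=-\int\EM_{\alpha\beta}\nabla^\alpha Y^\beta\,\Sigma\,\di r\,\di\sigma .
\end{equation}
Since $\EM$ is trace-free, the integrand can be computed from
\begin{equation}\label{eq:lie}
\EM_{\alpha\beta}\nabla^\alpha Y^\beta=-\frac{1}{2\Sigma V}\EM_{\alpha\beta}(\mathcal L_YG)^{\alpha\beta}.
\end{equation}

\begin{lemma}[Almost conservation of the Maxwell energy]\label{lem:EX}
One has $E_X[F]\sim E[F]$ and
\[
\Big|\frac{\di}{\di t}E_X[F]\Big|\lesssim|a|\int_{4\le r\le5}\|\Phi\|^2\,\di x .
\]
\end{lemma}
\begin{proof}
The first claim holds because $\EM(N,X)=\Sigma V(\frac12+O(a))|\Phi|^2$. For the second, $\mathcal L_XG=-\gamma'(\px\otimes\pp+\pp\otimes\px)$ is $O(a)$ and is supported in $4\le r\le5$.
\end{proof}

\subsection{The Morawetz estimate for the extreme components}

\begin{prop}[Core estimate \eqref{eq:I}]\label{prop:I}
Let $s=\Delta/\varrho^2$. Uniformly in $\delta\in(0,1]$,
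\[
B_\pm+\delta\int_{0\le t\le T}y^2s^\delta|\Phi_\perp|^2\,\Sigma\,\di^4\mu\lesssim\En_*+B_0 .
\]
\end{prop}
\begin{proof}
Take $Y=\xi\px$ with $\xi=s^\delta-1$. Then $|\xi|\le1-s\le2y$, and $\xi'=2\delta s^\delta(r^2-a^2)/\varrho^4$ lies between $\delta s^\delta y^2$ and $2y^2$. We have $[Y,K]=\xi\Omega'\pp$ and $[Y,\px]=-\xi'\px$, while $Y$ commutes with $\ph$ and $Z$. Hence \eqref{eq:f0}, \eqref{eq:G} and \eqref{eq:lie} give
\[
\EM_{\alpha\beta}\nabla^\alpha Y^\beta=\xi'\EM_{11}+\xi yf_0(\EM_{22}+\EM_{33})+\frac{\xi\Omega'}{\Sigma V}\EM(K,\pp).
\]
By \eqref{eq:pp}, $\EM(K,\pp)=\varrho^2\sin\theta(\sqrt V\,\EM_{03}-aV\sin\theta\,\EM_{00})$. By \eqref{eq:T}, the last term is therefore $O(a)y^2(|\Phi_1|^2+V|\Phi_\perp|^2)$, and
\[
\EM_{\alpha\beta}\nabla^\alpha Y^\beta\ge\tfrac12\delta y^2s^\delta|\Phi_\perp|^2-Cy^2|\Phi_1|^2-C|a|V|\Phi_\perp|^2 .
\]
Integrating \eqref{eq:div} over $[0,T]$ gives
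\[
\delta\int_{0\le t\le T}y^2s^\delta|\Phi_\perp|^2\,\Sigma\,\di^4\mu\lesssim\En_*+B_0+|a|B_\pm .
\]
For $\delta=1$ the left side is at least $B_\pm$, because $V\le y^2s$. Thus $B_\pm\lesssim\En_*+B_0$, and the case of general $\delta$ follows.
\end{proof}

\begin{remark}[A weight at the horizon is necessary]\label{rem:sharp}
Let $a=0$. The form $F=\di(A(t,x)\sin^2\theta\,\di\phi)$ is a charge-free Maxwell field whenever $\pt^2A-A''+2VA=0$. It has $\psi=2iA\cos\theta$ and the conserved energy $E[F]=\frac{8\pi}3\int((\pt A)^2+(A')^2+2VA^2)\,\di x$. Take the data $A=0$, $\pt A=b(x+L)$, where $0\ne b\in C_c^\infty((-1,0))$. The solution is regular, and neither $E[F]$ nor $\En[F](0)$ depends on $L$. For $0\le t\le L$ it is supported in $r\le3$. The left side of \eqref{eq:decay} with $\delta=0$ is thus at least $LE[F]/9$, which is unbounded as $L\to\infty$.
\end{remark}

\section{The energy estimate for the Fackerell--Ipser equation}\label{s:energy}

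\subsection{The rescaled equation}
Define
\[
Pw=w''-K^2w+V\Big(\frac1{\sin\theta}\ph(\sin\theta\,\ph w)+Z^2w\Big).
\]
Integration by parts on the sphere gives, for $w\in C^2$ and $v\in C^1$,
\begin{equation}\label{eq:ibp}
\ip{Pw}v=-\pt\ip{Nw}v+\ip{w'}v'-\ip{w'}{v'}+\ip{Kw}{Kv}-V\ip{Dw}{Dv}.
\end{equation}

\begin{lemma}[Equation and energy for $\psi$]\label{lem:psi}
One has $P\psi=VW\psi$, where $W=W(r,\theta)$ is complex and $|W|\lesssim|a|y^2$. Moreover,
\[
\EFI\sim\int\ed\,\di x,\qquad\ed:=\|K\psi\|^2+\|\psi'\|^2+V\|\ang\psi\|^2+V\|\psi\|^2 .
\]
\end{lemma}
\begin{proof}
The volume form is $\Sigma V\varrho^2\di x\,\di\sigma\,\di t$, so \eqref{eq:G} gives $\varrho\Sigma V\Box_g\Upsilon=P\psi-(\varrho''/\varrho)\psi$. Since $\varrho'=rV\varrho$, equation \eqref{eq:FI} becomes $P\psi=VW\psi$ with
\[
W=\frac{\varrho''}{\varrho V}-\frac{2\Sigma}{p^3}=\frac{a^2}{\varrho^2}+\frac{2r(r^2-2a^2)}{\varrho^4}-\frac{2\bar p}{p^2}.
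\]
Each of the last two fractions is $2y+O(a)y^2$, which proves the bound on $W$. Changing variables in the energy,
\[
\EFI\sim\int\big(\|T_\perp\psi\|^2+\|\psi'-rV\psi\|^2+V\|\ang\psi\|^2+V\|\psi\|^2\big)\di x .
\]
It remains to note that $(rV)^2\le V$ and $T_\perp-K=-a\Delta\Sigma(\varrho^2\Pi)^{-1}\pp=O(a)V\pp$.
\end{proof}

\subsection{Almost energy conservation}

\begin{prop}[Core estimate \eqref{eq:II}]\label{prop:II}
Estimate \eqref{eq:II} holds. In addition,
\begin{equation}\label{eq:local}
\En(t_1)\lesssim\En(t_2)\qquad\text{whenever }|t_1-t_2|\le1 .
\end{equation}
\end{prop}
\begin{proof}
Take $w=\psi$ and $v=X\psi$ in \eqref{eq:ibp}. The field $X$ commutes with $K$ and $D$, and $(X\psi)'=X\psi'+\gamma'\pp\psi$. Also $\ip{w}{Xw}=\frac12\pt\|w\|^2$ for any $w$. Hence
\[
E_X[\psi]:=\int\Big(\ip{N\psi}{X\psi}+\tfrac12\big(\|\psi'\|^2-\|K\psi\|^2+V\|D\psi\|^2\big)\Big)\di x
\]
satisfies
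\begin{equation}\label{eq:dE}
\frac{\di}{\di t}E_X[\psi]=-\int\gamma'\ip{\psi'}{\pp\psi}\,\di x-\int V\ip{W\psi}{X\psi}\,\di x .
\end{equation}
Both $N\psi$ and $X\psi$ differ from $K\psi$ by $O(a)\ed^{1/2}$ in norm. With \eqref{eq:D}, this shows that the integrand of $E_X[\psi]$ is $\frac12(\ed-V\|\psi\|^2)+O(a)\ed$. The missing term satisfies $\int V\|\psi\|^2\di x=\int\|\Upsilon\|^2\di r\lesssim E[F]$. Therefore
\[
H:=E_X[F]+E_X[\psi]\sim\En .
\]
Lemma \ref{lem:EX} and \eqref{eq:dE} give $|\di H/\di t|\lesssim H$, and \eqref{eq:local} follows.

Now integrate $\di H/\di t$ over $[0,T]$. The term from lemma \ref{lem:EX} and the first term in \eqref{eq:dE} are supported in $4\le r\le5$, so they contribute $O(a)(B_\pm+B_0+B_{2,0})$. The second term in \eqref{eq:dE} contributes $-\Re\int\bar W\,\bar\Upsilon X\Upsilon\,\di^4\mu$. This is $O(a)B_1$, since $W$ and $\gamma$ are independent of $t$ and $\phi$.
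\end{proof}

\section{Fourier analysis of the Fackerell--Ipser equation}\label{s:fourier}

\subsection{The multiplier identity}

\begin{lemma}[Radial multipliers]\label{lem:identity}
Let $f$ and $h$ be smooth real functions of $x$, and let $q=f'+h$. For $w\in C^2$, put $v=2fw'+qw$. Then
\begin{equation}\label{eq:identity}
Q_{f,h}[w]=-\ip{Pw}v-\pt\ip{Nw}v+J',
\end{equation}
where
\begin{align*}
Q_{f,h}[w]&=(2f'+h)\|w'\|^2+(hV-fV')\|Dw\|^2\\
&\qquad-h\|Kw\|^2+2f\Omega'\ip{Kw}{\pp w}-\tfrac12q''\|w\|^2,\\
J&=f\big(\|w'\|^2+\|Kw\|^2-V\|Dw\|^2\big)+q\ip w{w'}-\tfrac12q'\|w\|^2 .
\end{align*}
\end{lemma}
\begin{proof}
Using $K(w')=(Kw)'-\Omega'\pp w$, we find
\begin{align*}
\ip{w'}{v'}&=\big(f\|w'\|^2+\tfrac12q'\|w\|^2\big)'+(2f'+h)\|w'\|^2-\tfrac12q''\|w\|^2,\\
\ip{Kw}{Kv}&=\big(f\|Kw\|^2\big)'+h\|Kw\|^2-2f\Omega'\ip{Kw}{\pp w},\\
V\ip{Dw}{Dv}&=\big(fV\|Dw\|^2\big)'+(hV-fV')\|Dw\|^2 .
\end{align*}
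Insert these in \eqref{eq:ibp}.
\end{proof}

\subsection{The choice of multiplier}
A \emph{mode} of frequency $(\omega,m)$, where $\omega\in\R\setminus\{0\}$ and $m\in\mathbb Z$, is a $C^2$ function $u$ with $\pt u=i\omega u$ and $\pp u=imu$. Its dependence on $x$ and $\theta$ is arbitrary. We write
\[
k=\omega+m\Omega,\qquad\Lambda=\|\ang u\|^2+\omega^2\|u\|^2,
\]
so that $Ku=iku$ and $(\omega^2+m^2)\|u\|^2\le\Lambda$.

Let $\epsilon>0$ be a small absolute constant, to be fixed in lemma \ref{lem:positive}, and assume $|a|\le\epsilon^2$. With $f_0$ as in \eqref{eq:f0}, we take $f=f_0+f_1$, where
\begin{equation}\label{eq:choice}
\begin{aligned}
f_1&=\frac{k'}{yk},&\quad h&=2yff_1-\epsilon yVf^2&\quad&\text{if }|m|\le6|\omega|,\\
f_1&=0,&h&=\epsilon yV&&\text{if }|m|>6|\omega| .
\end{aligned}
\end{equation}
To motivate this, note that in the first case $(V/k^2)'=-2yf\,V/k^2$. Thus $f$ vanishes at the maximum of $V/k^2$, which is where null geodesics with these frequencies can orbit. In the second case there are no such orbits, because $6>\sqrt{27}$.

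We need bounds that are uniform in the frequency. In the first case,
\[
f_1=-\frac{2a\lambda V}{1+a(a+\lambda)y^2},\qquad\lambda=\frac m\omega\in[-6,6].
\]
Let $\Sm$ be the set of smooth functions of $(y,a,\lambda)\in[0,1]\times[-\frac1{12},\frac1{12}]\times[-6,6]$. By \eqref{eq:y} and \eqref{eq:f0}, $\px$ maps $\Sm$ into $V\Sm$, and it maps $V\Sm$ into $yV\Sm$. In both cases $f_1\in aV\Sm$ and $h\in ayV\Sm+\epsilon yV\Sm$. Hence
\begin{equation}\label{eq:small}
f_1=O(a)V,\qquad\px^j f_1',\ \px^jh=O(\epsilon)yV\quad(j=0,1,2).
\end{equation}
Likewise $f_0$, $f_0'/V$ and $f_0'''/(yV)$ belong to $\Sm$, so they differ by $O(a)$ from their values at $a=0$. At $a=0$ we have $f_0=1-3y$, $f_0'=3V$ and $f_0''=-6(y^3-5y^4+6y^5)$. It follows that
\begin{equation}\label{eq:approx}
\begin{gathered}
f=1-3y+O(a),\qquad f'=(3+O(\epsilon))V,\\
-\tfrac12q''=\big(-9y+60y^2-90y^3+O(\epsilon)\big)yV .
\end{gathered}
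\end{equation}
Finally, $27y^2(1-2y)=1-(1-3y)^2(1+6y)$, and therefore
\begin{equation}\label{eq:27}
f^2+V\ge\tfrac1{27}-C|a| .
\end{equation}

\subsection{Estimates for a single mode}
For a mode $u$, set
\[
\nd[u]=V\|u'\|^2+yV\big(\|u\|^2+f^2\Lambda\big).
\]

\begin{lemma}[Positivity of the bulk term]\label{lem:positive}
There are absolute constants $\epsilon,C_1,C_2>0$ such that, if $|a|\le\epsilon^2$, every mode satisfies
\[
\nd[u]\le C_1Q_{f,h}[u]+C_2\,yV\Big|\int u\,\di\sigma\Big|^2\qquad\text{at every }x .
\]
\end{lemma}
\begin{proof}
In this proof, $C$ and $O(\cdot)$ do not depend on $\epsilon$. Since $k'=m\Omega'$ and $V'=-2yVf_0$,
\[
Q_{f,h}[u]=(2f'+h)\|u'\|^2+yV\,\mathcal U-\tfrac12q''\|u\|^2,
\]
where
\[
yV\,\mathcal U=V(h+2yff_0)\|Du\|^2+(2fkk'-hk^2)\|u\|^2 .
\]

\Step{1}{The terms of top order}
We claim that, for small $\epsilon$,
\begin{equation}\label{eq:U}
\mathcal U\ge f^2\Big((2-2\epsilon)\|\ang u\|^2+\frac\epsilon2\Lambda\Big).
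\end{equation}
By \eqref{eq:D} and the definition of $k$,
\[
\|Du\|^2=\|\ang u\|^2+O(\epsilon^2)\Lambda,\qquad k^2\|u\|^2=\omega^2\|u\|^2+O(\epsilon^2)\Lambda .
\]
If $|m|\le6|\omega|$, then \eqref{eq:choice} gives the exact formula
\[
\mathcal U=f^2\big((2-\epsilon V)\|Du\|^2+\epsilon k^2\|u\|^2\big).
\]
Since $V\le1$, this is at least $f^2((2-2\epsilon)\|\ang u\|^2+(\epsilon-C\epsilon^2)\Lambda)$, and \eqref{eq:U} follows.

If $|m|>6|\omega|$, then $\omega^2\|u\|^2\le\frac1{36}\|\ang u\|^2$ and $\Lambda\le2\|\ang u\|^2$. Since $k'=O(a)myV$,
\begin{align*}
\mathcal U&=(2f^2+\epsilon V)\|Du\|^2-\epsilon k^2\|u\|^2+O(\epsilon^2)\Lambda\\
&\ge(2-\epsilon)f^2\|\ang u\|^2+\epsilon\big(f^2+V-\tfrac1{36}-C\epsilon\big)\|\ang u\|^2 .
\end{align*}
The last bracket is positive by \eqref{eq:27}, so \eqref{eq:U} holds in this case too.

\Step{2}{The undifferentiated terms}
The first nonzero eigenvalue of the Laplacian on $\Stwo$ is $2$, so $\|\ang u\|^2\ge2\|u\|^2-\frac1{2\pi}|\int u\,\di\sigma|^2$. Combining this with \eqref{eq:small}, \eqref{eq:approx} and \eqref{eq:U} gives
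\begin{align*}
Q_{f,h}[u]&\ge(6-C\epsilon)V\|u'\|^2\\
&\qquad+yV\Big(\frac\epsilon2f^2\Lambda+(R(y)-C\epsilon)\|u\|^2-C\Big|\int u\,\di\sigma\Big|^2\Big),
\end{align*}
where
\begin{equation}\label{eq:cubic}
\begin{aligned}
R(y)&=4(1-3y)^2-9y+60y^2-90y^3\\
&=\tfrac14+\tfrac34(1-2y)(5-34y+60y^2).
\end{aligned}
\end{equation}
The quadratic factor has discriminant $-44$, and $y<1/r_+=\frac12+O(a^2)$. Thus $R(y)\ge\frac14-Ca^2$ throughout the exterior. Fixing $\epsilon$ small enough completes the proof.
\end{proof}

The density $\nd[u]$ controls $u'$ and $(|\omega|+|m|)fu$, and $f$ has a simple zero. The uncertainty principle then gives half a derivative with no degeneracy.

\begin{lemma}[Heisenberg's inequality]\label{lem:heisenberg}
If a mode $u$ is bounded and vanishes for large $r$, then
\[
(|\omega|+|m|)\int yV\|u\|^2\,\di x\lesssim\int\nd[u]\,\di x .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:approx} and \eqref{eq:27}, $1\lesssim f'+|f|$. Multiply this by $yV\|u\|^2$ and integrate the term containing $f'$ by parts. Since $|(yV)'|\lesssim yV$, we obtain
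\[
\int yV\|u\|^2\,\di x\lesssim\int yV\,|f|\,\|u\|\,\big(\|u\|+\|u'\|\big)\,\di x .
\]
Now multiply by $|\omega|+|m|$, use $(|\omega|+|m|)^2\|u\|^2\le2\Lambda$, and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The Morawetz estimate for the Fackerell--Ipser equation}

\begin{prop}[Core estimate \eqref{eq:III}]\label{prop:III}
One has $B_0+B_1+B_{2,0}\lesssim\En_*+a^2B_\pm$.
\end{prop}
\begin{proof}
Let $\chi(t)$ be smooth, equal to $1$ on $[0,T]$, supported in $[-1,T+1]$, and bounded in $C^2$ independently of $T$. Put $w=\chi\psi$ and $I=[-1,0]\cup[T,T+1]$. By \eqref{eq:local},
\begin{equation}\label{eq:collar}
\int_I\Big(E[F]+\int\ed\,\di x\Big)\di t\lesssim\En_* .
\end{equation}
Decompose $w$ into the modes
\[
u=u_{\omega,m}=(2\pi)^{-3/2}\int_\R\int_0^{2\pi}w(t+\tau,x,\theta,\phi+\alpha)\,e^{-i(\omega\tau+m\alpha)}\,\di\alpha\,\di\tau .
\]
By subsection \ref{ss:regular}, $u$, $u'$ and $\ang u$ are bounded and vanish for large $r$. The map $w\mapsto u$ commutes with all operators whose coefficients are independent of $t$ and $\phi$. For quadratic expressions built from such operators, Plancherel's theorem converts $\sum_m\int\di\omega$ into $\int\di t$. Let
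\[
\Nn=\sum_m\iint\nd[u]\,\di x\,\di\omega .
\]
Then
\begin{equation}\label{eq:N}
\iint V\big(\|w'\|^2+y\|w\|^2\big)\di x\,\di t\le\Nn\lesssim\int_{-1}^{T+1}\En(t)\,\di t<\infty .
\end{equation}
We bound $\Nn$ using lemma \ref{lem:positive} and the splitting $Q_{f,h}=Q_{f_0,0}+Q_{f_1,h}$.

\Step{1}{The frequency-independent part}
By Plancherel's theorem,
\[
\sum_m\iint Q_{f_0,0}[u]\,\di x\,\di\omega=\iint Q_{f_0,0}[w]\,\di x\,\di t .
\]
Every coefficient of $Q_{f_0,0}$ is $O(V)$. Hence $|Q_{f_0,0}[w]|\lesssim\ed$, and the times in $I$ contribute $O(\En_*)$ by \eqref{eq:collar}. On $[0,T]$ we have $w=\psi$, and we integrate \eqref{eq:identity} with $v=2f_0\psi'+f_0'\psi$. Here $|J|\lesssim\ed$, which tends to zero as $x\to\pm\infty$, and $|\ip{N\psi}v|\lesssim\ed$. By lemma \ref{lem:psi}, $|\ip{P\psi}v|\lesssim|a|y^2V(\|\psi'\|^2+\|\psi\|^2)$. With \eqref{eq:N}, this gives
\[
\Big|\sum_m\iint Q_{f_0,0}[u]\,\di x\,\di\omega\Big|\lesssim\En_*+|a|\Nn .
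\]

\Step{2}{The frequency-dependent part}
Apply \eqref{eq:identity} with the pair $(f_1,h)$ to a single mode. The time derivative vanishes. By \eqref{eq:small}, every coefficient of $J$ is $O(V)$, so $J\to0$ as $x\to\pm\infty$, and
\[
\Big|\int Q_{f_1,h}[u]\,\di x\Big|\lesssim\int V\|Pu\|\big(\|u'\|+y\|u\|\big)\di x .
\]
Now
\[
Pw=VWw-2(\pt\chi)N\psi-(\pt^2\chi)(1-a^2V\sin^2\theta)\psi .
\]
The last two terms are supported in $I$, so $\iint V\|Pw\|^2\di x\,\di t\lesssim a^2\Nn+\En_*$ by \eqref{eq:collar} and \eqref{eq:N}. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\Big|\sum_m\iint Q_{f_1,h}[u]\,\di x\,\di\omega\Big|\lesssim|a|\Nn+(\En_*\Nn)^{1/2}.
\]

\Step{3}{The spherical mean}
Note that $V\Delta\,\di x=V\varrho^2\di r$ and $\varrho^2\sim\Sigma$. Thus lemma \ref{lem:mean}, \eqref{eq:collar} and \eqref{eq:N} give
\begin{align*}
\sum_m\iint yV\Big|\int u\,\di\sigma\Big|^2\di x\,\di\omega&=\iint yV\chi^2\Big|\int\psi\,\di\sigma\Big|^2\di x\,\di t\\
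&\lesssim a^2(\Nn+B_\pm+\En_*).
\end{align*}
Lemma \ref{lem:positive} and the three steps show that $\Nn\lesssim\En_*+a^2B_\pm+|a|\Nn+(\En_*\Nn)^{1/2}$. Since $\Nn$ is finite and $|a|$ is small,
\begin{equation}\label{eq:Nbound}
\Nn\lesssim\En_*+a^2B_\pm .
\end{equation}

\Step{4}{Return to the bulk terms}
Where $|r-3|\ge\eta$ we have $|1-3y|\ge\eta/4$. For $|a|$ small in terms of $\eta$, \eqref{eq:approx} then gives $|f|\ge\eta/8$ there, at every frequency. Using $\di r=\varrho^2V\di x$, $\varrho\Upsilon'=\psi'-rV\psi$ and Plancherel's theorem, we find
\begin{align*}
B_0+B_{2,0}&\lesssim\iint V\Big(\|w'\|^2+y\|w\|^2+y\mathbf 1_{|r-3|\ge\eta}\big(\|\pt w\|^2+\|\ang w\|^2\big)\Big)\di x\,\di t\\
&\lesssim\Nn .
\end{align*}
In $B_1$, replace $\Upsilon$ by $\chi\Upsilon$ and extend the time integral to $\R$. By \eqref{eq:collar}, the error is $O(\En_*)$. Plancherel's theorem at fixed $(r,\theta)$ and lemma \ref{lem:heisenberg} then give
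\[
B_1\lesssim\En_*+\sum_m\iint(|\omega|+|m|)\,yV\|u\|^2\,\di x\,\di\omega\lesssim\En_*+\Nn .
\]
The proposition now follows from \eqref{eq:Nbound}.
\end{proof}

Propositions \ref{prop:I}, \ref{prop:II} and \ref{prop:III} supply the three core estimates, and with them theorems \ref{thm:energy} and \ref{thm:morawetz}.

\end{document}
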